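\documentclass[oneside,article]{memoir}

\usepackage{amsmath,amssymb,amsthm,thmtools,enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[capitalize,nosort]{cleveref}

\isopage[12]
\setlrmargins{*}{*}{1}
\checkandfixthelayout
\counterwithout{section}{chapter}
\setlist[enumerate]{label=(\arabic*)}

\declaretheorem[style=definition,within=section]{definition}
\declaretheorem[style=definition,numberlike=definition]{example}
\declaretheorem[style=definition,numberlike=definition]{construction}
\declaretheorem[style=plain,numberlike=definition]{corollary}
\declaretheorem[style=plain,numberlike=definition]{lemma}
\declaretheorem[style=plain,numberlike=definition]{proposition}
\declaretheorem[style=plain,numberlike=definition]{theorem}
\Crefname{construction}{Construction}{Constructions}

\newcommand{\from}{\colon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
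\newcommand{\N}{\mathrm{N}}
\newcommand{\Sk}{\mathrm{S}}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{Brown representability and finite models\\ in discrete homotopy theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove a Brown representability theorem in A-homotopy theory: given any bound on vertex degrees, discrete cohomology is the set of A-homotopy classes of graph maps into an explicit graph, which can be taken finite if the bound and the coefficients are finite.
We also show that every simply connected space with finitely many nonzero homotopy groups, all finitely generated, is a homotopy retract of the nerve of a finite graph.
For example, $\CP^\infty$ is a retract of the nerve of the graph of circular orders on thirteen letters.
\end{abstract}

\section*{Introduction}

Discrete homotopy theory studies graphs through invariants modelled on those of algebraic topology, with path graphs playing the role of the unit interval.
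The version considered here is A-homotopy theory, which grew out of Atkin's analysis of simplicial complexes \cite{atkin} and was founded in \cite{bklw,bbll}.
The accompanying homology theory was introduced in \cite{bcw}.
Homotopies are formed using the box product, with the effect that cycles of length three and four are contractible, while longer cycles behave like circles.

The subject has advanced quickly since Carranza and Kapulkin \cite{ck:cubical} proved that the discrete homotopy groups of a graph $X$ are the homotopy groups of a space $|\N X|$, the realization of its cubical nerve.
They later showed that graphs and spaces become equivalent after localizing at $n$-equivalences \cite{ck:types}.
Wille \cite{wille} then constructed Eilenberg--Mac Lane graphs of all types, answering the first of the questions that close the paper of Kapulkin and Mavinkurve on the fundamental group \cite{km}.
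Their second question asks whether such graphs give rise to cohomology as in Brown's representability theorem \cite{brown}.
That theorem is also named in \cite{ck:types} as one of the results one hopes to transfer from spaces to graphs.

Two features of graph theory are not captured by these results.
The first is graph maps themselves, since a morphism in a localization is only a zigzag.
The difference is substantial: the cycle $C_5$ is an Eilenberg--Mac Lane graph of type $(\ZZ,1)$, but it has finitely many self-maps, so it cannot represent $H^1(-;\ZZ)$.
The second is finiteness.
The gluing constructions of \cite{ck:types} control a finite graph only in a finite range of degrees, and so cannot place an infinite-dimensional space such as $K(\ZZ,2)$ inside the nerve of a single finite graph.

This paper addresses both points for \emph{truncated} spaces, those whose homotopy groups vanish above some degree.
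We describe the results section by section, along with the earlier work they draw on.

The background is recalled in \cref{sec:prelim}.
In \cref{sec:connectivity}, we associate to a simplicial set $Z$ a graph $\Gamma_m Z$ whose vertices are its $m$-simplices.
This is a variant of the connectivity graphs of \cite{atkin,bklw}.
We construct a map $|Z| \to |\N\Gamma_m Z|$ and show that it is an $n$-equivalence once $m \geq (n+1)2^n$ (\cref{thm:comparison}).
Graphs with a prescribed $n$-type were already constructed in \cite{ck:types}.
What is new is that our map is defined on all of $|Z|$, although the graph depends only on the $m$-skeleton of $Z$.

We use this in \cref{sec:finite} to prove our first main theorem: a connected truncated space with finite fundamental group is a retract of the nerve of a \emph{finite} graph if and only if its homotopy groups are finitely generated (\cref{thm:finite}).
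Moreover, the retraction can be made an isomorphism on homotopy groups in any finite range.
This is in sharp contrast with topology, where, by a theorem of Serre \cite{serre}, a simply connected truncated space that is a retract of a finite complex must be contractible.
We do not obtain a finite graph that is weakly equivalent to $K(A,n)$ for $n \geq 2$, and we leave the existence of such graphs open.

\cref{sec:brown} contains our second main theorem (\cref{thm:brown}), which answers the question of \cite{km}.
Given a truncated space $Y$ and a finite or infinite cardinal $d$, we construct a graph $R$ with $|\N R| \simeq Y$ and a natural bijection
\[
  \{\text{graph maps } X \to R\}/\text{A-homotopy} \;\cong\; [\,|\N X|, Y\,]
\]
for all graphs $X$ whose vertices have degree at most $d$.
For $Y = K(A,n)$, the right-hand side is $H^n(X;A)$.
If $d$ and the homotopy groups of $Y$ are finite, the same bijection is achieved by a finite graph.
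Neither the bound on degrees nor the finiteness of the homotopy groups can be dropped (\cref{prop:sharp}).
The construction combines two known ideas: that of mapping graphs of bounded degree to a fixed finite graph by recording locally injective colorings, due to H\"aggkvist and Hell \cite{hh}, and that of representing concordance classes of local structures, as in \cite{mw}.

Lastly, \cref{sec:application} applies these results to discrete homology.
Vanishing theorems are known for some classes of graphs \cite{bgjw}, and it has been asked whether vanishing in high degrees is governed by some notion of dimension \cite{jb}.
We exhibit a finite simply connected graph with nonzero rational homology in every even degree, and another whose homology contains every finitely generated abelian group as a direct summand in all sufficiently high degrees.

\section{Preliminaries} \label{sec:prelim}

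This section fixes our conventions and collects the facts about graphs and spaces that we use.

\subsection{Graphs and their homotopies}

Graphs are simple, undirected, and possibly infinite, and subgraphs need not be induced.
A \emph{graph map} is a function on vertices that sends adjacent vertices to adjacent or equal ones.
A graph has \emph{degree at most $d$} if every vertex has at most $d$ neighbors.
We write $I_m$ for the path with vertices $0,\dots,m$, $I_\infty$ for the path with vertex set $\ZZ$, and $C_m$ for the $m$-cycle.

In the \emph{box product} $X \otimes X'$, two pairs of vertices are adjacent if they are equal in one coordinate and adjacent in the other.
We put $Q_k = I_1^{\otimes k}$.
An \emph{A-homotopy of length $m$} is a graph map $X \otimes I_m \to X'$, and $[X,X']$ denotes the set of A-homotopy classes of graph maps.
A graph is \emph{contractible} if it is nonempty and its identity is A-homotopic to a constant map.

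For a vertex $x$ and $i \geq 1$, let $X[x,i]$ be the union of all paths of length at most $i$ starting at $x$.
Thus $X[x,i+1]$ is the union of the subgraphs $X[x',i]$, with $x'$ equal or adjacent to $x$.

\subsection{Truncated spaces}

All spaces have the homotopy type of CW complexes, and $[U,Y]$ denotes free homotopy classes.
We call $Y$ a \emph{retract} of $U$ if there are maps $Y \to U \to Y$ whose composite is homotopic to the identity.

\begin{definition} \leavevmode
\begin{enumerate}
  \item A space is \emph{$n$-truncated} if its homotopy groups vanish in degrees above $n$, and \emph{truncated} if this holds for some $n$.
  \item A map is an \emph{$n$-equivalence} if it induces bijections on $\pi_i$ for $i \leq n$, at all basepoints.
  \item A simplicial set is \emph{degreewise finite} if it has finitely many simplices in each dimension.
\end{enumerate}
\end{definition}

Every $(n+1)$-connected map, such as the inclusion of an $(n+1)$-skeleton, is an $n$-equivalence.
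An $n$-equivalence $U \to U'$ induces a bijection $[U',Y] \to [U,Y]$ whenever $Y$ is $n$-truncated.
Homotopy colimits preserve $m$-connected maps.
A connected minimal Kan complex with finite homotopy groups is degreewise finite.
General references are \cite{hatcher,gj}.

\begin{lemma} \label{lem:collapse}
For $k \geq 1$, the map $T^k \to S^k$ that collapses the $(k-1)$-skeleton of the torus induces an injection $[S^k,Y] \to [T^k,Y]$ for every space $Y$.
\end{lemma}

\begin{proof}
The attaching map of the top cell of $T^k$ becomes null-homotopic after one suspension.
The Puppe sequence therefore shows that the induced map on based homotopy classes is injective.
This map is $\pi_1$-equivariant, and free homotopy classes are $\pi_1$-orbits of based ones.
\end{proof}

\subsection{The nerve of a graph}

As in \cite{ck:cubical}, our cubical sets have faces, degeneracies, and both connections.
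Every cubical operator $\theta \from [1]^j \to [1]^k$ is a graph map $Q_j \to Q_k$, and also determines a simplicial map $(\Delta^1)^j \to (\Delta^1)^k$.

The \emph{nerve} $\N X$ of a graph $X$ is the cubical set whose $k$-cubes are the graph maps $Q_k \to X$.
More generally, $\N_m X$ has the graph maps $I_m^{\otimes k} \to X$ as its $k$-cubes.
If $X$ is finite, then $|\N X|$ has finitely many cells in each dimension.

\begin{theorem}[\cite{ck:cubical}] \label{thm:ck} \leavevmode
\begin{enumerate}
  \item The discrete homotopy groups $A_k(X,x)$ and the discrete (co)homology groups of a graph $X$ are naturally isomorphic to the corresponding groups of $|\N X|$.
  \item A-homotopic graph maps induce homotopic maps on $|\N(-)|$.
  \item There are natural inclusions $\N X = \N_1 X \to \N_2 X \to \cdots$, all of which are weak equivalences, and their union is a cubical Kan complex. \qed
\end{enumerate}
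\end{theorem}

The unit cubes of a grid define a map $[0,m]^k \to |\N I_m^{\otimes k}|$, and likewise a map $T^k = (\RR/m\ZZ)^k \to |\N C_m^{\otimes k}|$.

\begin{lemma} \label{lem:tori} \leavevmode
\begin{enumerate}
  \item If $X$ has no $3$- or $4$-cycles, then $X$, viewed as a $1$-dimensional complex, is a retract of $|\N X|$.
  \item For $m \geq 5$, the map $T^k \to |\N C_m^{\otimes k}|$ is a homotopy equivalence.
  \item For every $k \geq 1$ and $\xi \in \pi_k(|\N X|,x)$, there are $m \geq 5$ and a graph map $C_m^{\otimes k} \to X$ such that the induced map $T^k \to |\N X|$ is homotopic to the collapse $T^k \to S^k$ followed by $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The fundamental group of $|\N X|$ is obtained from that of the complex $X$ by killing the $3$- and $4$-cycles \cite{bklw}.
Hence $X \to |\N X|$ is a $1$-equivalence with $1$-truncated source.

(2) The map $I_\infty^{\otimes k} \to C_m^{\otimes k}$ is a covering in the sense of \cite[\S4]{km}, and its source is an increasing union of contractible boxes.
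By the covering theory developed there, $C_m^{\otimes k}$ has no higher homotopy groups, and its fundamental group is free abelian on the coordinate cycles.

(3) Compare \cite[\S3]{wille}.
By \cref{thm:ck}(3), $\xi$ is represented by a cube $f \from I_m^{\otimes k} \to X$ of $\N_m X$ with constant boundary, and we may assume $m \geq 5$.
The identity cube and the grid of unit cubes give two maps $[0,m]^k \to |\N_m I_m^{\otimes k}|$.
Both send each face into $|\N_m F|$, where $F$ is the corresponding face of the grid.
These subspaces are contractible, so by induction over the faces there is a homotopy between the two maps with the same property.
Hence $\xi$ is also represented by $[0,m]^k \to |\N I_m^{\otimes k}| \to |\N X|$.
It remains to identify opposite faces of the grid.
\end{proof}

\section{Connectivity graphs of simplicial sets} \label{sec:connectivity}

In this section, we define the graph $\Gamma_m Z$ and compare its nerve with $Z$.
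We first identify a family of contractible subgraphs, and then use them to cover the low-dimensional part of the nerve.

Throughout, $m \geq 1$ and $Z$ is a simplicial set.
For $y \in Z_m$ and a nonempty subset $S \subseteq [m] = \{0,\dots,m\}$, we write $y|_S \in Z_{|S|-1}$ for the face of $y$ spanned by $S$.

\begin{definition}
The \emph{$m$-th connectivity graph} $\Gamma_m Z$ has vertex set $Z_m$, including the degenerate simplices.
Distinct vertices $y$ and $y'$ are adjacent if $d_i y = d_i y'$ for some $i \in [m]$.

For $\emptyset \neq S \subseteq [m]$ and $\tau \in Z_{|S|-1}$, let $\Gamma^{S,\tau}$ be the subgraph whose vertices are the $y$ with $y|_S = \tau$, two of them being adjacent if $d_i y = d_i y'$ for some $i \notin S$.
\end{definition}

This defines a functor $\Gamma_m$ from simplicial sets to graphs.

\begin{lemma} \label{lem:contractible}
The graphs $\Gamma^{S,\tau}$ and $\Gamma_m \Delta^k$ are contractible.
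\end{lemma}

\begin{proof}
We use downward induction on $S$.
If $S = [m]$, then $\Gamma^{S,\tau}$ is a single vertex.
Otherwise, choose $i \notin S$ and $i' \in S$ with $|i-i'| = 1$.
Let $e \from [m] \to [m]$ be the monotone map that sends $i$ to $i'$ and fixes everything else.
It restricts to a map $S \cup \{i\} \to S$, and we let $\tau'$ be the corresponding degeneracy of $\tau$.
Then $y \mapsto e^* y$ defines a function
\[
  \Gamma^{S,\tau} \longrightarrow \Gamma^{S \cup \{i\},\tau'} \subseteq \Gamma^{S,\tau}.
\]
To see that it is a graph map, suppose that $d_j y = d_j y'$ with $j \notin S$.
If $j = i$, then $e^* y = e^* y'$, since $i$ is not in the image of $e$.
If $j \neq i$, then $e$ preserves $[m] \setminus \{j\}$, so $d_j e^* y = d_j e^* y'$.
Finally, $d_i e^* y = d_i y$, so this map is A-homotopic to the identity in one step.
It factors through a graph that is contractible by induction, and hence $\Gamma^{S,\tau}$ is contractible.

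The vertices of $\Gamma_m \Delta^k$ are the sequences $a_0 \leq \dots \leq a_m$ in $[k]$.
Replacing $a_0$ by $0$ is a graph map that is A-homotopic to the identity and factors through $\Gamma^{\{0\},0}$.
\end{proof}

\subsection{Colored cubes}

An edge of $\Gamma_m Z$ may be witnessed by several indices $i$, so we pass to a version of the nerve that remembers the witnesses.

\begin{definition}
A \emph{colored $k$-cube} consists of a function $q \from \{0,1\}^k \to Z_m$ and a color in $[m] \sqcup \{\ast\}$ for each edge $ab$ of $Q_k$.
We require that $d_i q(a) = d_i q(b)$ if the color is $i$, and that $q(a) = q(b)$ if the color is $\ast$.

Colored cubes form a cubical set $M$, in which operators act by precomposition and collapsed edges receive the color $\ast$.
For $\emptyset \neq S \subseteq [m]$, let $M^S \subseteq M$ consist of the cubes that use no color from $S$.
\end{definition}

For a cube in $M^S$, the simplex $q(a)|_S$ is independent of $a$, because $Q_k$ is connected.

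\begin{lemma} \label{lem:colored}
Forgetting colors gives a homotopy equivalence $|M| \to |\N\Gamma_m Z|$.
The assignment $q \mapsto q(a)|_S$ gives a homotopy equivalence from $|M^S|$ to the discrete set $Z_{|S|-1}$.
\end{lemma}

\begin{proof}
The map $M \to \N\Gamma_m Z$ has the right lifting property against every boundary inclusion $\partial\square^k \to \square^k$.
Indeed, it is bijective on vertices, every $1$-cube admits a color, and for $k \geq 2$ the lift of the boundary already assigns a color to each edge of $Q_k$.
It is therefore a trivial fibration, and in particular a weak equivalence.
The same argument applies to $M^S \to \coprod_\tau \N\Gamma^{S,\tau}$, and the second claim follows from \cref{lem:contractible}.
\end{proof}

\begin{proposition} \label{prop:zigzag}
Suppose that $m \geq (n+1)2^n$.
There are a functor $\Phi$ from simplicial sets to spaces and natural $(n+1)$-connected maps
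\[
  |\N\Gamma_m Z| \longleftarrow \Phi Z \longrightarrow |Z|.
\]
\end{proposition}

\begin{proof}
Write $\Delta^S$ for the face of the geometric $m$-simplex spanned by $S$, and put
\[
  \Phi Z = \Big( \coprod_{S \neq \emptyset} |M^S| \times \Delta^S \Big) \Big/ {\sim},
  \qquad
  \Theta Z = \Big( \coprod_{S \neq \emptyset} Z_{|S|-1} \times \Delta^S \Big) \Big/ {\sim}.
\]
For $S \subseteq S'$, the identifications over $\Delta^S \subseteq \Delta^{S'}$ are given by the inclusion $M^{S'} \subseteq M^S$ and by the face map $Z_{|S'|-1} \to Z_{|S|-1}$, respectively.

Since $M^S = \bigcap_{i \in S} M^{\{i\}}$, the space $\Phi Z$ is the homotopy colimit associated with the cover of $M' = \bigcup_i M^{\{i\}}$ by the subcomplexes $M^{\{i\}}$.
Hence the projection $\Phi Z \to |M'|$ is a homotopy equivalence \cite[\S4.G]{hatcher}.
A cube of dimension at most $n+1$ has at most $(n+1)2^n \leq m$ edges, so it misses one of the $m+1$ colors.
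Thus $M'$ contains the $(n+1)$-skeleton of $M$.
By \cref{lem:colored}, the composite $\Phi Z \to |M| \to |\N\Gamma_m Z|$ is $(n+1)$-connected.

By the second part of \cref{lem:colored} and the gluing lemma, the natural map $\Phi Z \to \Theta Z$ is a homotopy equivalence.
As $m \geq n+1$, it remains to show that the tautological map $\Theta Z \to |Z|$ is $m$-connected.
This is a known cofinality statement (compare \cite[Lem.~1.2.4.17]{lurie}), for which we give a direct proof.

Both functors preserve colimits and send monomorphisms to inclusions of subcomplexes.
By induction over skeleta, it therefore suffices to show that $\Theta\Delta^k$ is $(m-1)$-connected.
This space is the pure $m$-dimensional simplicial complex whose facets are the sets $a = \{(0,a_0),\dots,(m,a_m)\}$ with $0 \leq a_0 \leq \dots \leq a_m \leq k$.
Order the facets lexicographically.
Suppose that $a' < a$ first differ in position $i$, and let $a''$ be obtained from $a$ by replacing $a_i$ with $a'_i$.
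Then $a''$ is a facet, $a'' < a$, and
\[
  a' \cap a \subseteq a'' \cap a = a \setminus \{(i,a_i)\}.
\]
So the order is a shelling, and the complex is $(m-1)$-connected \cite[\S11]{bjorner}.
\end{proof}

\subsection{The comparison map}

\cref{prop:zigzag} concerns only low degrees.
The next theorem replaces the zigzag by a map defined on the whole of $|Z|$.

\begin{theorem} \label{thm:comparison}
Let $n \geq 0$ and $m \geq (n+1)2^n$.
For every simplicial set $Z$, there is an $n$-equivalence
\[
  \alpha \from |Z| \longrightarrow |\N\Gamma_m Z|.
\]
Consequently, every map from $|Z|$ to an $n$-truncated space factors through $\alpha$ up to homotopy.
In particular, if $|Z|$ is $n$-truncated, then it is a retract of $|\N\Gamma_m Z|$.
\end{theorem}

\begin{proof}
For a functor $F$ from simplicial sets to spaces, consider the assembly map
\[
  \varepsilon_F \from \hocolim_{\Delta^k \to Z} F(\Delta^k) \longrightarrow F(Z),
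\]
where the homotopy colimit is taken over the category of simplices of $Z$.
For $F = |{-}|$, this map is a weak equivalence \cite[Ch.~IV, \S5]{gj}.
The natural maps of \cref{prop:zigzag} induce $(n+1)$-connected maps on both the sources and the targets of the assembly maps.
By the two-out-of-three property, $\varepsilon_F$ is therefore an $n$-equivalence for $F = \Phi$, and then also for $F = |\N\Gamma_m(-)|$.

By \cref{lem:contractible}, each space $|\N\Gamma_m\Delta^k|$ is contractible.
So the source of this last assembly map is equivalent to the classifying space of the category of simplices of $Z$, and hence to $|Z|$.
\end{proof}

\begin{example} \label{ex:cayley}
Let $Z$ be the standard model of $K(A,n)$.
Then $\Gamma_m Z$ is the Cayley graph of the group of $A$-valued $n$-cocycles on the $m$-simplex, with respect to the nonzero cocycles that vanish on some facet.
If $A$ is finite and $m = (n+1)2^n$, this is a finite graph whose nerve has $K(A,n)$ as a retract.
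\end{example}

\section{Finite graphs with prescribed retracts} \label{sec:finite}

In this section, we determine which truncated spaces with finite fundamental group are retracts of nerves of finite graphs.
By \cref{thm:comparison}, it suffices to exhibit such a space as a retract of a degreewise finite simplicial set.

This is a stronger requirement than having a CW model of finite type, since a simplicial approximation of a high-dimensional attaching map creates new simplices of low dimension.
A statement of this kind appears in \cite[Ch.~V, Lem.~7.5]{bk}.
We prove the version we need by rounding real cochains, a device familiar from quantitative topology \cite{cdmw}.
All cochains below are normalized.

\begin{lemma} \label{lem:rounding}
Let $\pi$ be a finite group acting freely on a degreewise finite simplicial set $B$.
Let $A$ be a finitely generated $\pi$-module, let $j \geq 1$, and let $\kappa \in Z^{j+1}(B;A)$ be an equivariant cocycle.
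Define a simplicial set $E$, with the diagonal action of $\pi$, by
\[
  E_k = \{ (b,c) \mid b \in B_k,\ c \in C^j(\Delta^k;A),\ \delta c = b^*\kappa \}.
\]
Then $|E/\pi|$ is a retract of the realization of a degreewise finite simplicial set.
\end{lemma}

\begin{proof}
Choose an invariant norm on $V = A \otimes \RR$, scaled so that every vector is at distance less than $1$ from the image of $A$.
We measure elements of $A$ by their images in $V$, so that bounded subsets of $A$ are finite.
Cochains are given the maximum norm, which simplicial operators do not increase.
Put $C = \|\kappa\|$, which is finite because $B_{j+1}$ is.
The pairs $(b,c)$ with $\|c\| \leq C+j+1$ form an invariant, degreewise finite simplicial subset $E' \subseteq E$.
We show that $|E'/\pi| \to |E/\pi|$ has a homotopy section.

For $(b,c) \in E_k$, consider the convex set
\[
  U(b,c) = \{ w \in C^{j-1}(\Delta^k;V) \mid \|c - \delta w\| \leq C \}.
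\]
This set is nonempty.
Indeed, the cochain $c_0(i_0,\dots,i_j) = (b^*\kappa)(0,i_0,\dots,i_j)$ has norm at most $C$ and satisfies $\delta c_0 = b^*\kappa$, so $c - c_0$ is a cocycle on $\Delta^k$ and hence a coboundary.
The set $U(b,c)$ is covered by the relatively open convex subsets
\[
  U_v = \{ w \in U(b,c) \mid \|w - v\| < 1 \}, \qquad v \in C^{j-1}(\Delta^k;A).
\]

Let $D_{k,l}$ be the set of tuples $(b,c,v_0,\dots,v_l)$ with $(b,c) \in E_k$ and $U_{v_0} \cap \dots \cap U_{v_l} \neq \emptyset$.
This is a bisimplicial set: operators in $k$ act by pullback, and operators in $l$ delete or repeat the $v_i$.
The fiber of $D_{k,\bullet} \to E_k$ over $(b,c)$ is the nerve of the above cover, which is contractible by the nerve theorem.
Hence the projection from the diagonal $D$ to $E$ is a weak equivalence.
It is equivariant and both actions are free, so $D/\pi \to E/\pi$ is a weak equivalence too.

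Given $(b,c,v_0,\dots,v_k) \in D_{k,k}$ and a monotone map $t \from [k] \to \{0,1\}$, define $v^t \in C^{j-1}(\Delta^k;A)$ by
\[
  v^t(\sigma) = t(\sigma(0)) \cdot v_{\sigma(0)}(\sigma), \qquad \sigma \from [j-1] \to [k].
\]
This formula commutes with simplicial operators.
Therefore $(b,c,v_0,\dots,v_k;t) \mapsto (b, c - \delta v^t)$ is an equivariant homotopy $D \times \Delta^1 \to E$ starting at the projection.
If $t$ is constantly $1$ and $w \in \bigcap_i U_{v_i}$, then $\|w - v^t\| < 1$, so
\[
  \|c - \delta v^t\| \leq \|c - \delta w\| + \|\delta(w - v^t)\| \leq C + j + 1.
\]
The homotopy thus ends in $E'$, and the equivalence $|D/\pi| \to |E/\pi|$ factors through $|E'/\pi|$ up to homotopy.
\end{proof}

\begin{proposition} \label{prop:degreewise}
Let $Y$ be a connected truncated space with finite fundamental group and finitely generated homotopy groups.
For every $k$, there are a degreewise finite simplicial set $Z$ and a $k$-equivalence $\rho \from |Z| \to Y$ with a homotopy section.
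\end{proposition}

\begin{proof}
We first find a map with a section, by induction over the Postnikov stages $Y_j$.
For $Y_1$, we take the nerve of $\pi = \pi_1 Y$.
Let $j \geq 2$, and suppose that $|Z| \to Y_{j-1}$ has a homotopy section, with $Z$ degreewise finite.
Then $Y_j$ is a retract of the homotopy pullback of $Y_j \to Y_{j-1}$ to $|Z|$.
Let $B \to Z$ be the pullback of the universal cover of $Y_{j-1}$.
The twisted Postnikov invariant pulls back to the class of an equivariant cocycle $\kappa \in Z^{j+1}(B;\pi_j Y)$, and the homotopy pullback is modelled by the simplicial set $E/\pi$ of \cref{lem:rounding}; see \cite[Ch.~VI]{gj}.
That lemma completes the induction.

We now have $\rho \from |Z| \to Y$ with a homotopy section, and we may take $Z$ to be connected.
The map $\rho$ is surjective on all homotopy groups, and we kill its kernel on $\pi_i$ for $i = 1,\dots,k$ in turn.
For $i = 1$, the kernel is finitely generated, since it has finite index in a finitely generated group.
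For $i \geq 2$, the group $\pi_1|Z|$ has already been made finite, so the universal cover of $Z$ is degreewise finite and $\pi_i|Z|$ is a finitely generated abelian group.
In both cases, we represent finitely many generators of the kernel by simplicial maps from subdivisions of $\partial\Delta^{i+1}$, and attach the corresponding subdivisions of $\Delta^{i+1}$.
The result is again degreewise finite, $\rho$ extends over it, and the section remains a section.
\end{proof}

We arrive at the main theorem of this section.

\begin{theorem} \label{thm:finite}
Let $Y$ be a connected truncated space with finite fundamental group.
The following are equivalent:
\begin{enumerate}
  \item The homotopy groups of $Y$ are finitely generated.
  \item For every $k$, there are a finite graph $X$ and a $k$-equivalence $|\N X| \to Y$ with a homotopy section.
  \item The space $Y$ is a retract of $|\N X|$ for some finite graph $X$.
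\end{enumerate}
\end{theorem}

\begin{proof}
$(1) \Rightarrow (2)$.
Choose $n \geq k$ such that $Y$ is $n$-truncated, and let $\rho \from |Z| \to Y$ be as in \cref{prop:degreewise}.
The graph $X = \Gamma_m Z$, with $m = (n+1)2^n$, is finite.
By \cref{thm:comparison}, we have $\rho \simeq \rho'\alpha$ for some $\rho' \from |\N X| \to Y$.
The map $\rho'$ has a homotopy section because $\rho$ does, and it is a $k$-equivalence because $\rho$ and $\alpha$ are.

$(2) \Rightarrow (3)$ is immediate.

$(3) \Rightarrow (1)$.
The universal cover of $Y$ is a retract of a finite cover of $|\N X|$, so its homology groups are finitely generated.
Being simply connected, it then has finitely generated homotopy groups.
\end{proof}

\section{Brown representability theorem for graphs} \label{sec:brown}

This section constructs the representing graphs.
We describe maps out of $|\N X|$ by local data on $X$, build a graph whose vertices are pieces of such data, and prove a lifting lemma for it (\cref{lem:lifting}).
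From this we deduce the representability theorem (\cref{thm:brown}).
We end by showing that its size hypotheses are necessary.

Fix $n \geq 0$, an $n$-truncated Kan complex $Y$, and a set $P$, whose elements we call \emph{labels}.
Put $r = n+1$.
In the constructions below, all cubes and cubical operators have dimension at most $r$.

\subsection{Cocycles}

\begin{definition}
A \emph{cocycle} $z$ on a graph $X$ assigns to each cube $q \from Q_k \to X$ a simplicial map $z(q) \from (\Delta^1)^k \to Y$, in such a way that $z(q\theta) = z(q)\theta$ for every cubical operator $\theta$.
Its pullback along a graph map $f$ is given by $(f^*z)(q) = z(fq)$.
\end{definition}

Equivalently, a cocycle is a simplicial map $\Sk X \to Y$, where $\Sk X$ is the triangulation of the $r$-skeleton of $\N X$.
Since $|\Sk X| \to |\N X|$ is an $n$-equivalence, homotopy classes of cocycles correspond naturally to elements of $[\,|\N X|,|Y|\,]$.
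The functor $\Sk$ sends inclusions of subgraphs to monomorphisms.

\begin{lemma} \label{lem:concordance}
If $z_0$ and $z_1$ are homotopic cocycles on $X$, then some cocycle on $X \otimes I_1$ restricts to $z_0$ and $z_1$ at the two ends.
\end{lemma}

\begin{proof}
The map $(z_0,z_0) \from \Sk X \sqcup \Sk X \to Y$ extends over $\Sk(X \otimes I_1)$, by pulling $z_0$ back along the projection to $X$.
By the homotopy extension property, so does the homotopic map $(z_0,z_1)$.
\end{proof}

\subsection{The graph of charts}

A chart records what a vertex of a labelled graph sees of a cocycle.

\begin{definition}
A \emph{chart} $(v;B_1,\dots,B_r;z)$ consists of:
\begin{itemize}
  \item graphs $B_1 \subseteq \dots \subseteq B_r$ whose vertices are elements of $P$;
  \item a vertex $v$ of $B_1$, called the \emph{center};
  \item a map $z(q) \from (\Delta^1)^k \to Y$ for each cube $q \from Q_k \to B_r$ whose image contains $v$.
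\end{itemize}
We require that $z(q\theta) = z(q)\theta$ whenever the image of $q\theta$ contains $v$.
\end{definition}

\begin{definition}
Two charts $(v;B_i;z)$ and $(v';B'_i;z')$ are \emph{compatible} if:
\begin{enumerate}[label=(C\arabic*)]
  \item either $v = v'$, or $vv'$ is an edge of both $B_1$ and $B'_1$;
  \item $B_i \subseteq B'_{i+1}$ and $B'_i \subseteq B_{i+1}$ for $1 \leq i < r$;
  \item $z(q) = z'(q)$ for every function $q \from \{0,1\}^k \to P$ on which both are defined.
\end{enumerate}
The \emph{graph of charts} $R = R(Y,P)$ has the charts as its vertices, with an edge between any two distinct compatible charts.
\end{definition}

If $P$ is finite and $Y$ is degreewise finite, then $R$ is finite.
Every chart is compatible with itself, so a function $f \from X \to R$ is a graph map exactly when it sends adjacent vertices to compatible charts.
We then write $f(x) = (v_f(x);B_i^f(x);z^f_x)$.

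\begin{lemma} \label{lem:centers}
Let $f \from X \to R$ be a graph map.
For every vertex $x$ and $1 \leq i \leq r$, the function $v_f$ restricts to a graph map $X[x,i] \to B_i^f(x)$.
\end{lemma}

\begin{proof}
For $i = 1$ this is (C1).
The inductive step follows from (C2), since $X[x,i+1]$ is the union of the $X[x',i]$ with $x'$ equal or adjacent to $x$.
\end{proof}

\begin{construction}
We define a cocycle $u$ on $R$.
Let $q \from Q_k \to R$ be a cube and let $a$ be a vertex of $Q_k$.
As $k \leq r$, we have $Q_k[a,r] = Q_k$.
By \cref{lem:centers}, $v_q$ is then a cube of $B_r^q(a)$ containing the center, and we put
\[
  u(q) = z^q_a(v_q).
\]
By (C3) and the connectedness of $Q_k$, this does not depend on $a$.
Choosing $a$ in the image of an operator $\theta$ shows that $u(q\theta) = u(q)\theta$.
We also write $u \from |\N R| \to |Y|$ for an extension of this cocycle to the whole nerve.
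\end{construction}

Thus, for a graph map $f \from X \to R$ and a cube $q$ of $X$ containing the vertex $x$, we have
\begin{equation} \label{eq:pullback}
  (f^*u)(q) = z^f_x(v_f q).
\end{equation}

\subsection{The lifting lemma}

Call an A-homotopy $H \from X \otimes I_m \to R$ \emph{vertical} if $H^*u$ is pulled back from $X$ along the projection.
For charts, write $(v;B_i;z) \leq (v';B'_i;z')$ if $v = v'$, $B_i \subseteq B'_i$ for all $i$, and $z$ is the restriction of $z'$.
For graph maps into $R$, write $f \leq g$ if this holds at every vertex.

\begin{lemma} \label{lem:shrink}
If $f \leq g$ are graph maps $X \to R$, then they are connected by a vertical A-homotopy of length $r$.
\end{lemma}

\begin{proof}
For $0 \leq j \leq r$, let $H(x,j)$ be the chart with center $v_g(x)$ whose $i$-th graph is $B_i^f(x)$ for $i \leq j$ and $B_i^g(x)$ for $i > j$, equipped with the restriction of $z^g_x$.
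Then $H(-,0) = g$ and $H(-,r) = f$.

Let $x$ and $x'$ be adjacent, and consider $H(x,j)$ and $H(x',j)$.
Condition (C1) is inherited from $f$ or from $g$, and (C3) from $g$.
Condition (C2) is inherited from $f$ if $i+1 \leq j$, and otherwise follows from $B_i^f(x) \subseteq B_i^g(x) \subseteq B_{i+1}^g(x')$.

The charts $H(x,j-1)$ and $H(x,j)$ have the same center and satisfy (C3).
Their chains of graphs differ only in the $j$-th term, which gives (C2).
Hence $H$ is a graph map, and it is vertical by \eqref{eq:pullback}.
\end{proof}

For a vertex $x$ of $X$, let $b_X(x)$ be the cardinality of the set of vertices at distance at most $2r+1$ from $x$.

\begin{lemma}[Lifting lemma] \label{lem:lifting}
Suppose that $2b_X(x) < |P|$ for all $x$.
Let $W \subseteq X$ be a subgraph, $f \from W \to R$ a graph map, and $z$ a cocycle on $X$ with $z|_W = f^*u$.
Then there is a graph map $g \from X \to R$ with $g^*u = z$ such that $f$ and $g|_W$ are connected by a sequence of vertical A-homotopies of total length $4r+1$.
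\end{lemma}

\begin{proof}
Write $v = v_f$.
We first choose a function $\ell \from X \to P$ such that, whenever $y$ and $y'$ are at distance at most $2r+1$ in $X$,
\begin{equation} \label{eq:labels}
  \ell(y) \neq \ell(y') \ \text{ if } y \neq y',
  \qquad \text{and} \qquad
  \ell(y) \neq v(y') \ \text{ if } y' \in W.
\end{equation}
This can be done greedily along a well-ordering of the vertices, since at most $2b_X(y)$ labels are forbidden at $y$.
In what follows, the image of a graph under a function to $P$ is the graph formed by the images of its vertices and of its uncollapsed edges.

\emph{The map $g$.}
By \eqref{eq:labels}, $\ell$ is injective on $X[x,r] \cup X[x',r]$ whenever $x$ and $x'$ are equal or adjacent.
We may therefore define
\[
  g(x) = \big( \ell(x);\ \ell(X[x,1]),\dots,\ell(X[x,r]);\ \ell q \mapsto z(q) \big).
\]
For adjacent vertices, (C1) and (C2) are clear, and (C3) follows from the injectivity just noted.
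So $g$ is a graph map, and $g^*u = z$ by \eqref{eq:pullback}.
The same formula, with $W[x,i]$ in place of $X[x,i]$, defines a graph map $g' \from W \to R$ with $g' \leq g|_W$.

\emph{Shrinking $f$.}
For $x \in W$, let $f'(x)$ be the chart with center $v(x)$, graphs $v(W[x,i])$, and the restriction of $z^f_x$.
This makes sense by \cref{lem:centers}.
Conditions (C1) and (C2) are again clear, and (C3) is inherited from $f$.
So $f'$ is a graph map with $f' \leq f$.

\emph{Changing labels.}
Define $\lambda \from W \otimes I_1 \to P$ by $\lambda(y,0) = v(y)$ and $\lambda(y,1) = \ell(y)$, and put
\[
  D_i(x) = \lambda(W[x,i] \otimes I_1).
\]
Suppose that $y$ and $y'$ are at distance at most $2r+1$ and that $\lambda(y,t) = \lambda(y',t')$.
By \eqref{eq:labels}, either $t = t' = 0$ or $(y,t) = (y',t')$, and in both cases $v(y) = v(y')$.
Hence the formula $\lambda(y,t) \mapsto v(y)$ defines a graph map
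\[
  \rho_x \from D_r(x) \longrightarrow v(W[x,r]) \subseteq B_r^f(x),
\]
and for adjacent $x$ and $x'$, the maps $\rho_x$ and $\rho_{x'}$ agree on common vertices.
If a cube $q$ of $D_r(x)$ contains $\lambda(x,t)$, then $\rho_x q$ contains $v(x)$.
We thus obtain charts
\[
  H(x,t) = \big( \lambda(x,t);\ D_1(x),\dots,D_r(x);\ q \mapsto z^f_x(\rho_x q) \big).
\]

Conditions (C1) and (C2) hold along every edge of $W \otimes I_1$, and (C3) is immediate for $H(x,0)$ and $H(x,1)$.
Now let $x$ and $x'$ be adjacent, and let $q$ be a cube on which both $H(x,t)$ and $H(x',t)$ are defined.
Then $\rho_x q = \rho_{x'} q$ is a cube on which both $z^f_x$ and $z^f_{x'}$ are defined, so (C3) follows from (C3) for $f$.
Hence $H$ is an A-homotopy of length $1$.
It is vertical by \eqref{eq:pullback}, because $\rho_x\lambda(y,t) = v(y)$.

The map $\rho_x$ fixes $v(W[x,r])$, so $f' \leq H(-,0)$.
For a cube $q$ of $W[x,r]$ containing $x$, we have
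\[
  z^f_x(\rho_x \ell q) = z^f_x(vq) = (f^*u)(q) = z(q),
\]
so $g' \leq H(-,1)$.
Altogether,
\[
  f \geq f' \leq H(-,0), \qquad H(-,1) \geq g' \leq g|_W,
\]
and four applications of \cref{lem:shrink} finish the proof.
\end{proof}

\subsection{Representability}

Call a graph $X$ \emph{small} if $4b_X(x) < |P|$ for all vertices $x$.

\begin{proposition} \label{prop:bijection}
For every small graph $X$, the function
\[
  [X,R] \longrightarrow [\,|\N X|,|Y|\,], \qquad f \longmapsto u \circ |\N f|
\]
is a bijection.
Any two A-homotopic maps $X \to R$ are connected by an A-homotopy of length $8r+3$.
\end{proposition}

\begin{proof}
Surjectivity is the case $W = \emptyset$ of \cref{lem:lifting}.
For injectivity, suppose that $f_0^*u$ and $f_1^*u$ are homotopic.
By \cref{lem:concordance}, they extend to a cocycle on $X \otimes I_1$.
Since $b_{X \otimes I_1}(x,t) \leq 2b_X(x)$, we may apply \cref{lem:lifting} to the subgraph $X \sqcup X \subseteq X \otimes I_1$ and the map $(f_0,f_1)$.
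This gives $g \from X \otimes I_1 \to R$ and A-homotopies of length $4r+1$ from $f_t$ to $g(-,t)$, for $t = 0,1$.
Concatenating them with $g$ gives an A-homotopy from $f_0$ to $f_1$ of length $8r+3$.
\end{proof}

\begin{proposition} \label{prop:type}
Put $m = (n+1)2^n$.
\begin{enumerate}
  \item If all graphs of degree at most $2k$ are small, then $u \from |\N R| \to |Y|$ is bijective on $\pi_0$ and injective on $\pi_i$ for $1 \leq i \leq k$.
  \item If $\Gamma_m Y$ is small, then $u$ has a homotopy section.
  \item If $P$ is infinite, then $u$ is a homotopy equivalence.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The claim about $\pi_0$ is \cref{prop:bijection} for $X = I_0$.
Let $\xi \in \pi_i|\N R|$ lie in the kernel of $u$, and represent it by a graph map $f \from C_l^{\otimes i} \to R$ with $l \geq 5$, as in \cref{lem:tori}(3).
By \cref{lem:tori}(2), the map $u \circ |\N f|$ is null-homotopic.
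The graph $C_l^{\otimes i}$ has degree $2i$, so $f$ is A-homotopic to a constant map by \cref{prop:bijection}.
Hence $\xi$ is trivial by \cref{lem:collapse}.

(2) More generally, let $Z \subseteq Y$ be a simplicial subset such that $\Gamma_m Z$ is small.
By \cref{thm:comparison}, the inclusion $|Z| \to |Y|$ factors up to homotopy through a map $|\N\Gamma_m Z| \to |Y|$.
By \cref{prop:bijection}, the latter factors up to homotopy through $u$.
Taking $Z = Y$ gives the section.

(3) All finite graphs are now small, so by (1) it remains to prove surjectivity on homotopy groups.
Let $c$ be a vertex of $R$, and let $\beta \from \Delta^1 \to Y$ be a loop at $u(c)$.
The identity cube of $I_1$ gives an inclusion $\Delta^1 \to \Sk I_1$.
As a map out of $\Delta^1$, $\beta$ is homotopic to a constant map, so it extends to a cocycle $z$ on $I_1$.
Apply \cref{lem:lifting} to $z$ and to the map sending both endpoints of $I_1$ to $c$.
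We obtain $g \from I_1 \to R$ lying over $\beta$, together with paths from $c$ to $g(0)$ and $g(1)$ that lie over constant paths, because the homotopies are vertical.
Hence $u$ is surjective on $\pi_1$.

For $i \geq 2$, every element of $\pi_i|Y|$ is carried by a finite simplicial subset $Z \subseteq Y$.
By the argument for (2), it lies in the image of $u$ up to the action of $\pi_1|Y|$.
Since $u$ is bijective on $\pi_0$ and surjective on $\pi_1$, that image is invariant under the action.
\end{proof}

We can now state the main theorem of this section.

\begin{theorem}[Brown representability for graphs] \label{thm:brown}
Let $Y$ be a connected $n$-truncated space and let $d$ be a cardinal.
There are a graph $R$ and a map $u \from |\N R| \to Y$ inducing a natural bijection
\[
  [X,R] \cong [\,|\N X|,Y\,]
\]
for all graphs $X$ of degree at most $d$.
For such $X$, any two A-homotopic maps $X \to R$ are connected by an A-homotopy of length $8n+11$.
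Moreover:
\begin{enumerate}
  \item We may choose $R$ so that $u$ is a homotopy equivalence.
  \item If $d$ and the homotopy groups of $Y$ are finite, then for any given $k$ we may instead choose $R$ to be finite, with $u$ a $k$-equivalence admitting a homotopy section.
\end{enumerate}
\end{theorem}

\begin{proof}
Model $Y$ by a minimal Kan complex, and take $R = R(Y,P)$.
If $X$ has degree at most $d$, then $b_X(x) \leq (d+1)^{2r+1}$.
Hence $X$ is small as soon as $|P| > 4(d+1)^{2r+1}$, and \cref{prop:bijection} applies.

For (1), choose such a set $P$ that is also infinite, and use \cref{prop:type}(3).

For (2), the Kan complex $Y$ is degreewise finite, so $\Gamma_m Y$ is finite.
Increase $d$ so that it is at least $2k$ and bounds the degree of $\Gamma_m Y$, and choose $P$ finite.
Then $R$ is finite, and the claim follows from parts (1) and (2) of \cref{prop:type}.
\end{proof}

\begin{corollary} \label{cor:cohomology}
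Let $A$ be an abelian group, let $n \geq 1$, and let $d$ be a cardinal.
There are an Eilenberg--Mac Lane graph $R$ of type $(A,n)$ and a class $u \in H^n(R;A)$ such that
\[
  [X,R] \longrightarrow H^n(X;A), \qquad f \longmapsto f^*u
\]
is a bijection for every graph $X$ of degree at most $d$.
If $A$ and $d$ are finite, there is also a finite graph with a class having this property. \qed
\end{corollary}

In particular, a single graph represents $H^n(-;A)$ on all countable graphs.

\begin{example}
By \cite[\S4]{km}, coverings of a graph $X$ correspond to set-valued functors on its fundamental groupoid.
Isomorphism classes of $s$-sheeted coverings therefore correspond to elements of $[\,|\N X|,B\Sigma_s\,]$.
By \cref{thm:brown}(2), for finite $s$ and $d$, the $s$-sheeted coverings of graphs of degree at most $d$ are classified by A-homotopy classes of maps into one finite graph.
\end{example}

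\subsection{Necessity of the size hypotheses}

We say that a graph $R$ \emph{represents} a space $Y$ on a class of graphs if there is a bijection $[X,R] \cong [\,|\N X|,Y\,]$ that is natural for all graph maps between members $X$ of the class.

\begin{proposition} \label{prop:sharp}
Let $Y$ be a connected space that is not contractible.
\begin{enumerate}
  \item No graph represents $Y$ on all graphs, and no finite graph represents $Y$ on all finite graphs.
  \item If for every finite $d$ some finite graph represents $Y$ on the graphs of degree at most $d$, then all homotopy groups of $Y$ are finite.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Suppose that $R$ represents $Y$.
Choose an essential map $\beta \from S^k \to Y$ with $k \geq 1$, and put $T = C_5^{\otimes(k-1)}$.
Let $\Lambda$ be a set with more elements than there are graph maps $T \to R$, taking $\Lambda$ finite if $R$ is.
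Form a graph $W$ by joining any two elements $a,b \in \Lambda$ by a new path of length two and a new path of length three.
These form a $5$-cycle $C_{ab}$, and $W$ has no $3$- or $4$-cycles.
By \cref{lem:tori}(1), there are a map $|\N W| \to S^1$ of degree $\pm 1$ on every $C_{ab}$, and a map $|\N C_5| \to S^1$ of degree $1$.
Together with the projections, they define
\[
  \xi \from |\N(W \otimes T)| \longrightarrow T^k \longrightarrow S^k \xrightarrow{\ \beta\ } Y.
\]
This map is null-homotopic on each $|\N(\{a\} \otimes T)|$, where it factors through a map $T^{k-1} \to S^k$.
By \cref{lem:collapse}, it is essential on each $|\N(C_{ab} \otimes T)|$.

Let $f \from W \otimes T \to R$ correspond to $\xi$.
By the choice of $\Lambda$, we have $f(a,-) = f(b,-)$ for some $a \neq b$.
Identifying $a$ and $b$ turns $C_{ab}$ into a triangle with a pendant edge, which is contractible.
Hence the restriction of $f$ to $C_{ab} \otimes T$ is A-homotopic to the projection to $T$ followed by $f(a,-)$.
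By naturality, $\xi$ is null-homotopic on $|\N(C_{ab} \otimes T)|$, a contradiction.

(2) Let $R$ be a finite graph representing $Y$ for $d = 3$.
Join $j$ disjoint $5$-cycles in a row by single edges, to obtain a graph $W_j$ of degree at most $3$.
By \cref{lem:tori}(1), the set $[\,|\N W_j|,Y\,]$ surjects onto the set of $j$-tuples in $\pi_1 Y$ modulo simultaneous conjugation.
If $\pi_1 Y$ is infinite, then every partition of $\{1,\dots,j\}$ occurs as the pattern of equalities in such a tuple.
For large $j$, the number of partitions exceeds $|R|^{5j}$, which bounds the number of graph maps $W_j \to R$.
Hence $\pi_1 Y$ is finite.

For $k \geq 2$, the hypothesis for $d = 2k$ and \cref{lem:tori}(2) show that $[T^k,Y]$ is finite.
By \cref{lem:collapse}, the finite group $\pi_1 Y$ has finitely many orbits on $\pi_k Y$, which is therefore finite.
\end{proof}

\section{Application: the homology of finite graphs} \label{sec:application}

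The homology of a retract is a direct summand in every degree.
In this last section, we use this to obtain information about the homology of finite graphs in infinitely many degrees at once.

\begin{construction}
Let $O_s$ be the graph whose vertices are the $(s-1)!$ circular orders on a set of $s$ letters.
Two orders are adjacent if one is obtained from the other by moving a single letter to a different position.
\end{construction}

\begin{theorem} \label{thm:circular}
For $s \geq 13$, the graph $O_s$ is simply connected, $A_2(O_s) \cong \ZZ$, and $\CP^\infty$ is a retract of $|\N O_s|$.
In particular, $H^*(O_s;\ZZ)$ contains a polynomial ring on a class of degree $2$, and $H_{2k}(O_s;\mathbb{Q}) \neq 0$ for all $k \geq 0$.
\end{theorem}

\begin{proof}
The circular orders on the sets $[k]$ form a simplicial set $SC$, in which $d_i$ deletes the letter $i$.
Its realization is a $K(\ZZ,2)$, by \cite{mnev}.
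We have $O_s = \Gamma_{s-1} SC$, so \cref{thm:comparison} applies with $n = 2$ and $m = s-1 \geq 12$.
\end{proof}

\begin{theorem} \label{thm:universal}
There is a finite simply connected graph $X$ such that every finitely generated abelian group is a direct summand of $H_k(X;\ZZ)$ for all sufficiently large $k$.
\end{theorem}

\begin{proof}
Let $Y' = K(\ZZ^2,2) \times K(\ZZ,3)$, whose $j$-th Betti number tends to infinity with $j$.
By \cref{thm:finite}, the space $K(\ZZ,4) \times Y'$ is a retract of $|\N X|$ for some finite simply connected graph $X$.

By Cartan's computation \cite{cartan}, the group $\ZZ$ and every cyclic group of prime power order occur as direct summands of the groups $H_i(K(\ZZ,4);\ZZ)$.
By the K\"unneth theorem,
\[
  \bigoplus_i H_i(K(\ZZ,4);\ZZ) \otimes H_{k-i}(Y';\ZZ)
\]
is a direct summand of $H_k(X;\ZZ)$.
For fixed $i$, the rank of $H_{k-i}(Y';\ZZ)$ tends to infinity with $k$.
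So the multiplicity of each of these cyclic groups in $H_k(X;\ZZ)$ tends to infinity as well, and the claim follows.
\end{proof}

The following questions remain open:
\begin{enumerate}
  \item Is there a finite graph whose nerve is equivalent to $K(A,n)$, for some $A \neq 0$ and $n \geq 2$? The graphs of \cref{ex:cayley,thm:circular} are natural test cases.
  \item Which generalized cohomology theories with infinitely many nonzero homotopy groups in positive degrees are representable in the sense of \cref{thm:brown}?
  \item On which classes of graphs of unbounded degree, such as planar graphs, is cohomology with finite coefficients represented by a finite graph?
\end{enumerate}

\end{document}
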